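\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Ergodic Optimal Control under Fractional Noise\\ and Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the long-run average control problem for nonlinear systems driven by a fractional Brownian motion of any Hurst index $H\in(0,1)$. The drift is a linear restoring force plus a bounded, smooth, time-dependent field of arbitrary size, so the flow need not contract. We prove that the finite-horizon value is a Lipschitz function of the forecast of the state, in the $L^1$ norm, uniformly in the horizon. This yields an ergodic backward SDE with a unique corrector, the convergence of the relative value functions, and a control with bounded regret. The ergodic term is an adapted process. For $H\neq1/2$ it cannot in general be deterministic: the past of the noise changes the optimal cost on $[0,T]$ by an amount of order $T^H$. Without control, our estimate gives convergence to equilibrium faster than any power of time.
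\end{abstract}

\section{Introduction}

Ergodic control asks for the smallest cost per unit of time that can be sustained in the long run. For a Markov diffusion the answer is a constant $\lambda$. It is found, together with a corrector, by solving a stationary Hamilton--Jacobi--Bellman equation, see Arisawa and Lions \cite{AL} and Arapostathis, Borkar and Ghosh \cite{ABG}. Fuhrman, Hu and Tessitore \cite{FHT} recast this equation as an infinite-horizon backward stochastic differential equation (backward SDE), assuming that trajectories driven by the same noise approach each other exponentially fast. Coupling arguments later removed this contraction assumption for Markov systems, see Debussche, Hu and Tessitore \cite{DHT}, Hu, Madec and Richou \cite{HMR} and Conforti \cite{Con}.

Lin, Lise and Touzi \cite{LLT} recently took the theory beyond the Markov setting. They consider contractive Brownian dynamics whose coefficients depend on time and, with exponentially fading memory, on the past. They show that $\lambda t$ is replaced by a deterministic function $\Lambda(t)$, which determines the optimal cost for every averaging kernel. Linear-quadratic problems with stochastic coefficients are studied by Lin and Touzi \cite{LT}.

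The standard model of long memory lies outside these frameworks. It is the equation
\begin{equation}\label{eq:X}
dX_t=\big(-X_t+b(t,X_t)+\alpha_t\big)\,dt+dB_t,\qquad X_0=x\in\R^d,
\end{equation}
where $B$ is a fractional Brownian motion with Hurst index $H$ and $\alpha$ is the control. To our knowledge, the ergodic problem with this noise has been solved only in the linear-quadratic case, see Kleptsyna, Le Breton and Viot \cite{KLV}. For $H\ne1/2$ the state is neither a semimartingale nor a Markov process. Moreover, the influence of the past of the noise decays like $t^{H-1}$, which is never integrable.

When $b$ is large, even the uncontrolled equation is delicate. Hairer \cite{Hai} proved its ergodicity, with a rate $t^{-\gamma}$ for some $\gamma<1/8$, and Deya, Panloup and Tindel \cite{DPT} obtained rates of this type for multiplicative noise. Faster rates are known when the drift is nowhere repulsive (Panloup and Richard \cite{PR}) or only slightly so (Li and Sieber \cite{LS}). A finite corrector calls for an integrable rate, and for an argument that survives optimization over the control.

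We treat \eqref{eq:X} for every $H\in(0,1)$, every bounded smooth $b$ and every compact set of controls. Following Viens and Zhang \cite{VZ}, we take as state variable the curve $\xi$ which forecasts the future of the linear part of the system. Our central result is that the value $V^T$ of the problem with horizon $T$ satisfies
\begin{equation}\label{eq:intro}
|V^T(\tau,\xi)-V^T(\tau,\xi')|\le C\int_\tau^T|\xi(u)-\xi'(u)|\,du,
\end{equation}
with $C$ independent of $T$. We draw three consequences.
\begin{itemize}
\item The relative values converge as $T\to\infty$ to the unique corrector. It solves an ergodic backward SDE whose ergodic term $\Lambda$ is an adapted process, the same for all initial states and controls.
\item The function $\E\Lambda_T$ determines the optimal cost for every averaging kernel, and a single control has bounded regret on all horizons. The past of the noise contributes a term of order $T^H$, and this order is attained.
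\item Without control, the law of $X_t$ converges faster than any power of $t$ in the bounded-Lipschitz distance.
\end{itemize}

The main difficulty in \eqref{eq:intro} is that a change of the initial state cannot be absorbed by a change of the noise of finite duration, even approximately in $L^1$. The obstruction sits at frequency zero, where the spectral density of the fractional noise vanishes or blows up. We show that a change of state can nevertheless be \emph{postponed} at a small cost. We then postpone it to a time at which, with positive probability, the flow contracts it. This bounds the Lipschitz constant of the value by its oscillation, and a second estimate gives the reverse bound with a small factor. Such two-norm schemes go back to Doeblin and Fortet \cite{DF}, see also Hairer and Mattingly \cite{HM}. The pairing of a noise path with its Cameron--Martin shift, used in the second estimate, is adapted from \cite{Hai}.

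Our results do not contain those of \cite{LLT}. Here the coefficients depend on the current state, and the path dependence comes from the noise. We also use that the noise is additive and that the unbounded part of the drift is linear.

Section~\ref{sec:frame} sets up the problem and Section~\ref{sec:main} states the results. The estimate \eqref{eq:intro} is proved in Section~\ref{sec:reg}, and the ergodic equation is solved in Section~\ref{sec:wp}. Section~\ref{sec:special} treats two special cases. The Appendix contains two approximation properties of the fractional kernel.

\section{General framework}\label{sec:frame}

\subsection{Notations}

Fix $d\ge1$ and $H\in(0,1)$. Let $W$ be a two-sided $\R^d$-valued Brownian motion. We denote by $\F_t$ the completed $\sigma$-field generated by its increments before $t$, and write $\E_t:=\E[\,\cdot\,|\F_t]$.
\begin{itemize}
\item $\LL:=L^1_{\rm loc}(\R_+;\R^d)$ is the space of \emph{curves}. It is separable and metrizable. At time $t$, only the restriction of a curve to $[t,\infty)$ matters.
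\item $e_t(u):=e^{-(u-t)}\mathbf 1_{\{u\ge t\}}$, so that $ye_t\in\LL$ for $y\in\R^d$.
\item $A\subset\R^d$ is a nonempty compact set, and $\A$ is the set of $A$-valued progressively measurable processes. The subset $\A_\tau$ consists of those which are functionals of the increments of $W$ after time $\tau$.
\item Convolutions are taken on $\R_+$.
\end{itemize}

\subsection{Fractional noise}

Let $k(u):=u^{H-1/2}/\Gamma(H+\frac12)$ for $u>0$, and $k(u):=0$ otherwise. By Mandelbrot and Van Ness \cite{MVN},
\[
B_t:=\int_\R\big(k(t-s)-k(-s)\big)\,dW_s
\]
is a constant multiple of a standard fractional Brownian motion. Set $G:=k-e_0*k$. Direct computation gives
\begin{equation}\label{eq:G}
G(u)+\int_0^uG(r)\,dr=k(u),\qquad G+G'=k'\quad\text{on }(0,\infty).
\end{equation}
We have $G\sim k$ at $0$. If $H\ne1/2$, then $G\sim k'$ at infinity, and if $H=1/2$, then $G=e_0$. In all cases,
\begin{equation}\label{eq:tail}
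\int_u^\infty G(r)^2\,dr\le C(1+u)^{2H-2},\qquad u\ge0.
\end{equation}
By \eqref{eq:G}, the process $U_t:=\int_{-\infty}^tG(t-s)\,dW_s$ is the stationary solution of $dU=-U\,dt+dB$. This is the fractional Ornstein--Uhlenbeck process \cite{CKM}. Its forecast at time $t$ is the curve
\[
\U_t(u):=\E_tU_u=\int_{-\infty}^tG(u-s)\,dW_s,\qquad u\ge t.
\]

\subsection{State equation and forecast curve}

The drift $b:\R_+\times\R^d\to\R^d$ and the cost $f:\R_+\times\R^d\times A\to\R$ are Borel functions. Fix $L\ge1$.

\begin{assumption}\label{ass:b}
The map $b$ is differentiable in $x$. There is a bounded nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that, for all $t,x,x'$ and $a\in A$,
\[
|b(t,x)|+|a|\le L,\qquad|\nabla b(t,x)|\le L,\qquad|\nabla b(t,x)-\nabla b(t,x')|\le\varpi(|x-x'|).
\]
\end{assumption}

\begin{assumption}\label{ass:f}
We have $|f|\le L$ and $|f(t,x,a)-f(t,x',a)|\le L|x-x'|$ for all $t,x,x',a$.
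\end{assumption}

\begin{remark}
There is no smallness condition. On any given ball the total drift can be any smooth vector field, for instance one with several wells. The set $A$ may be a singleton, so no controllability is assumed. A restoring force $-\eta X$ with $\eta>0$ and a noise $\Sigma\,dB$ with $\Sigma$ invertible reduce to \eqref{eq:X} by a linear change of time and space.
\end{remark}

If $X$ solves \eqref{eq:X}, then $I:=X-U$ solves an ordinary differential equation. This suggests the following family of problems. For \emph{data} $(\tau,\xi,y)\in\R_+\times\LL\times\R^d$ and $\alpha\in\A_\tau$, let
\begin{equation}\label{eq:flow}
X_t=\xi(t)+\int_\tau^tG(t-s)\,dW_s+I_t,\qquad\dot I_t=-I_t+b(t,X_t)+\alpha_t,\qquad I_\tau=y.
\end{equation}
This equation has a unique solution. Its \emph{forecast curve} at time $t$ is
\[
\X_t:=\U^{\tau,\xi}_t+I_te_t,\qquad\text{where}\quad\U_t^{\tau,\xi}(u):=\xi(u)+\int_\tau^tG(u-s)\,dW_s,\quad u\ge t.
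\]
The data $(\tau,\xi,y)$ and $(\tau,\xi+ye_\tau,0)$ produce the same $X$ and $\X$. Conditionally on $\F_0$, equation \eqref{eq:X} corresponds to the data $(0,\U_0,x-U_0)$. We shall often use that
\begin{equation}\label{eq:I}
|I_t-e^{-(t-s)}I_s|\le L\,\big(1\wedge(t-s)\big),\qquad\tau\le s\le t.
\end{equation}
With the data $(\tau,\xi,0)$, define
\[
V^T(\tau,\xi):=\inf_{\alpha\in\A_\tau}\E\int_\tau^Tf(t,X_t,\alpha_t)\,dt\quad\text{for }\tau\le T,\qquad V^T(\tau,\cdot):=0\quad\text{for }\tau>T.
\]

\begin{lemma}\label{lem:dpp}
Under Assumptions \ref{ass:b} and \ref{ass:f}, for all $\tau\le t$,
\begin{equation}\label{eq:dpp}
V^T(\tau,\xi)=\inf_{\alpha\in\A_\tau}\E\Big[\int_\tau^t\mathbf 1_{\{s\le T\}}f(s,X_s,\alpha_s)\,ds+V^T(t,\X_t)\Big].
\end{equation}
\end{lemma}

\begin{proof}
By Gronwall's lemma, the cost is Lipschitz in $\xi\in L^1(\tau,T)$, uniformly in $\alpha$, with a constant depending on $T$. After time $t$, the process $X$ solves \eqref{eq:flow} with data $(t,\X_t,0)$, and the later increments of $W$ are independent of $\F_t$. Conditioning on $\F_t$ gives the inequality $\ge$. For the converse, partition $L^1(t,T)$ into countably many small Borel sets, choose a nearly optimal control on each, and concatenate.
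\end{proof}

\section{Main results}\label{sec:main}

Assumption \ref{ass:b} is in force throughout. Unless stated otherwise, constants depend only on $d,H,L,\varpi$ and, where it appears, on the integer $m$.

\subsection{Uniform regularity of the value function}

We allow the cost to grow polynomially in time. This will be used in Theorem \ref{thm:rate}.

\begin{theorem}[Uniform Lipschitz estimate]\label{thm:lip}
Let $m\ge0$ be an integer, and suppose that $(1+t)^{-m}f$ satisfies Assumption \ref{ass:f}. There is a constant $C$ such that, for all $0\le\tau\le T$ and $\xi,\xi'\in\LL$,
\[
|V^T(\tau,\xi)-V^T(\tau,\xi')|\le C\int_\tau^T(1+u)^m|\xi(u)-\xi'(u)|\,du.
\]
\end{theorem}

The proof occupies Section \ref{sec:reg}.

\subsection{Fractional ergodic backward SDE}

The forecasts produced by two different pasts of the noise do not differ by an integrable curve. We therefore look for the limit of the relative values
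\[
v^T(t,\xi,y):=V^T(t,\xi+ye_t)-V^T(t,\xi),
\]
which compare two states under the same past.

\begin{definition}\label{def:corr}
{\rm(i)} A \emph{cocycle} at time $t$ is a Borel map $\phi:\LL\times\R^d\to\R$ such that
\[
\phi(\xi,y+y')=\phi(\xi,y)+\phi(\xi+ye_t,y').
\]
It is \emph{$C$-regular} if $|\phi(\xi,y)|\le C|y|$ and $|\phi(\xi,y)-\phi(\xi',y)|\le C\int_t^\infty|\xi-\xi'|\,du$ for all $\xi,\xi',y$.

\smallskip\noindent
{\rm(ii)} A \emph{corrector} on a time interval is a family $v(t,\cdot,\cdot)$ of $C$-regular cocycles, with a common constant $C$, which has the following property. For all $\tau\le t$ in the interval and all $\xi\in\LL$, there is a number $\Lambda_{\tau,t}(\xi)$ such that
\begin{equation}\label{eq:bell}
v(\tau,\xi,y)+\Lambda_{\tau,t}(\xi)=\inf_{\alpha\in\A_\tau}\E\Big[\int_\tau^tf(s,X_s,\alpha_s)\,ds+v\big(t,\U_t^{\tau,\xi},I_t\big)\Big]\quad\text{for all }y\in\R^d,
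\end{equation}
where $(X,I)$ has data $(\tau,\xi,y)$.
\end{definition}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let Assumption \ref{ass:f} hold.

\smallskip\noindent
{\rm(i)} There is a unique corrector $v$ on $\R_+$, and
\[
\lim_{T\to\infty}\ \sup_{\tau,\xi,y}\ \frac{|v^{\tau+T}(\tau,\xi,y)-v(\tau,\xi,y)|}{1+|y|}=0.
\]
{\rm(ii)} There is a bounded predictable process $\lambda$, unique up to $dt\otimes d\PP$-null sets, such that $\Lambda_t:=\int_0^t\lambda_s\,ds$ satisfies $\E_s[\Lambda_t-\Lambda_s]=\Lambda_{s,t}(\U_s)$ for all $s\le t$.

\smallskip\noindent
{\rm(iii)} Let $x\in\R^d$ and $\alpha\in\A$, and let $X$ solve \eqref{eq:X}. Then $Y_t:=v(t,\U_t,X_t-U_t)$ has a continuous version, $|Y_t|\le C(1+|x-U_0|)$, and
\begin{equation}\label{eq:bsde}
Y_t-\Lambda_t=Y_T-\Lambda_T+\int_t^Tf(s,X_s,\alpha_s)\,ds-(R_T-R_t)-\int_t^TZ_s\cdot dW_s,\qquad0\le t\le T.
\end{equation}
Here $Z$ is square integrable on bounded intervals, and $R$ is adapted, nondecreasing and Lipschitz, with $R_0=0$. For every $x$ and $\eps>0$, some control satisfies $\E_0R_\infty\le\eps$.
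\end{theorem}

The proof is in Section \ref{sec:wp}. Equation \eqref{eq:bsde} is the fractional counterpart of the ergodic backward SDE of \cite{LLT}. It is written for each control separately, and $R$ measures the accumulated loss of that control.

\subsection{Fractional ergodic optimal control}

As in \cite{LLT}, a \emph{kernel} is a nonincreasing c\`adl\`ag function $K:\R_+\to\R_+$ with integral one, and $K_\rho:=\rho K(\rho\,\cdot)$. The kernels $\mathbf 1_{[0,1)}$ and $e_0$ give time averages and discounted costs. Set
\[
J_T(x,\alpha):=\E_0\int_0^Tf(t,X_t,\alpha_t)\,dt,\qquad J^{K}(x,\alpha):=\E_0\int_0^\infty K(t)f(t,X_t,\alpha_t)\,dt,
\]
and $\overline\Lambda(T):=\E\Lambda_T$.

\begin{theorem}[Verification argument]\label{thm:ver}
Let Assumption \ref{ass:f} hold. Fix $x$, and let $\hat\alpha$ be a control with $\E_0R_\infty\le1$.

\smallskip\noindent
{\rm(i)} For all $T\ge0$ and $\alpha\in\A$,
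\[
J_T(x,\hat\alpha)-C(1+|x-U_0|)\le\E_0\Lambda_T\le J_T(x,\alpha)+C(1+|x-U_0|).
\]
{\rm(ii)} We have $\|\E_0\Lambda_T-\overline\Lambda(T)\|_{L^2}\le C(1+T)^H$.

\smallskip\noindent
{\rm(iii)} For every kernel $K$ and every $\alpha\in\A$, almost surely,
\[
\liminf_{\rho\downarrow0}J^{K_\rho}(x,\alpha)\ \ge\ \liminf_{\rho\downarrow0}J^{K_\rho}(x,\hat\alpha)=\liminf_{\rho\downarrow0}\int_0^\infty K_\rho(t)\,\overline\Lambda{}'(t)\,dt,
\]
and the same holds with $\limsup$. Thus the ergodic values depend neither on $x$ nor on the past of the noise.

\smallskip\noindent
{\rm(iv)} If $b$ and $f$ do not depend on time, then $\overline\Lambda(T)=\bar\lambda T$ for a constant $\bar\lambda$.
\end{theorem}

\begin{proof}
Taking conditional expectations in \eqref{eq:bsde} gives
\[
J_T(x,\alpha)=\E_0\Lambda_T+Y_0-\E_0Y_T+\E_0R_T,
\]
which implies (i).

By \eqref{eq:bell} with $y=0$ and by \eqref{eq:I}, we have $|\Lambda_{0,T}(\xi)-V^T(0,\xi)|\le C$. Theorem \ref{thm:lip} then yields
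\[
|\E_0\Lambda_T-V^T(0,0)|\le C+C\int_0^T|\U_0(u)|\,du.
\]
By \eqref{eq:tail}, $\|\U_0(u)\|_{L^2}\le C(1+u)^{H-1}$, and (ii) follows. For $H<H'<1$, the same bound shows that $\int_0^\infty(1+u)^{-H'}|\U_0(u)|\,du$ is finite almost surely. Hence $\E_0\Lambda_T-\overline\Lambda(T)=o(T)$ almost surely.

Together with (i), this gives $J_T(x,\alpha)\ge\overline\Lambda(T)-o(T)$ and $J_T(x,\hat\alpha)=\overline\Lambda(T)+o(T)$. Now $J^{K_\rho}=\int J_t\,(-dK_\rho(t))$. The positive measure $-dK_\rho$ has total mass $\rho K(0)$ and first moment $1$. So the integral against it of a locally bounded function which is $o(t)$ tends to $0$ with $\rho$. This proves (iii).

In case (iv), the corrector is invariant under time shifts, by uniqueness. Since $U$ is stationary, $\overline\Lambda(t)-\overline\Lambda(s)=\E\Lambda_{s,t}(\U_s)$ depends only on $t-s$. As $\overline\Lambda$ is continuous, it is linear.
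\end{proof}

\subsection{Further results}

The next two statements are proved in Section \ref{sec:special}. The first shows that Theorem \ref{thm:ver}(ii) is sharp, and that the deterministic ergodic term of \cite{LLT} has to be given up.

\begin{proposition}\label{prop:sharp}
Let $H\ne1/2$, $d=1$, $A=\{0\}$, $b=0$ and $f=\sin x$. There is $c>0$ such that $\|\E_0\Lambda_T-\overline\Lambda(T)\|_{L^2}\ge cT^H$ for large $T$. Moreover, equation \eqref{eq:bsde} with $R=0$ has no solution with $\Lambda$ deterministic, $Z$ square integrable on bounded intervals, and $\sup_t\E|Y_t|^2<\infty$.
\end{proposition}

The second concerns the uncontrolled equation. Let $d_{\rm BL}(\mu,\nu)$ be the supremum of $\int g\,d(\mu-\nu)$ over all $1$-Lipschitz functions $g$ with $|g|\le1$.

\begin{theorem}[Convergence to equilibrium]\label{thm:rate}
Let $A=\{0\}$ and let $b$ be independent of time. There is a probability measure $\mu$ on $\R^d$ such that, for every integer $m$, the solution of \eqref{eq:X} satisfies
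\[
d_{\rm BL}\big({\rm Law}(X_t),\mu\big)\le C\,(1+|x|)\,(1+t)^{-m},\qquad t\ge0.
\]
\end{theorem}

The rate of \cite{Hai} holds in total variation, and for more general drifts and initial conditions. For the present class, we know of no earlier rate better than $t^{-1/8}$ without a restriction on the size of $b$.

\section{Regularity of the value function}\label{sec:reg}

Fix $m$ and $T$. Let $\kappa\in(0,1]$ be a parameter, chosen small at the end, and set
\[
w(t):=(1+\kappa t)^m,\qquad\|h\|_\kappa:=\int_0^\infty(1+\kappa u)^m|h(u)|\,du.
\]
Note that $w(t+u)\le w(t)(1+\kappa u)^m$. When $m=0$, the weight equals one and $\kappa$ plays no role. Replacing $f$ by $\kappa^mf\mathbf 1_{[0,T]}$, we may assume that $f/w$ satisfies Assumption \ref{ass:f} and that $f$ vanishes after $T$. Lemma \ref{lem:dpp} remains valid. We write $V:=V^T$ and define
\[
N:=\sup_{t,\,\xi,\,y\ne0}\frac{|V(t,\xi+ye_t)-V(t,\xi)|}{w(t)\,|y|},\qquad
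M:=\sup_{t,\,\xi,\,|y|\le8L}\frac{|V(t,\xi+ye_t)-V(t,\xi)|}{w(t)}.
\]
Both are finite by Gronwall's lemma, and our task is to bound them independently of $T$. In the lemmas below, the constants depend neither on $T$ nor on $f$ or $\kappa$. The thresholds implied by ``small $\kappa$'' do not depend on $T$ or $f$.

\begin{lemma}\label{lem:L1}
For all $t\ge0$ and $\xi,h\in\LL$,
\[
|V(t,\xi+h)-V(t,\xi)|\le L(1+N)\int_t^\infty w(u)|h(u)|\,du.
\]
\end{lemma}

\begin{proof}
Suppose first that $h$ is supported in $[s,s+\theta]$, with $s\ge t$ and $\theta\le1$. Start two solutions at time $s$ from the curves $\xi+h$ and $\xi$, with the same control. The difference $D$ of their components $I$ satisfies $|D|\le Le^{L\theta}\|h\|_{L^1}$ on $[s,s+\theta]$. The running costs on this interval differ by at most $Lw(s+\theta)(\|h\|_{L^1}+\theta\sup|D|)$, and the final curves differ by $D_{s+\theta}e_{s+\theta}$. By \eqref{eq:dpp},
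\[
|V(s,\xi+h)-V(s,\xi)|\le L(1+N)(1+C\theta)\,w(s+\theta)\,\|h\|_{L^1}\quad\text{for every }\xi.
\]
Since $h$ does not affect the dynamics on $[t,s]$, \eqref{eq:dpp} gives the same bound at time $t$. For a general $h$, cut $[t,T]$ into intervals of length $\theta$, add the pieces of $h$ one at a time, and let $\theta\to0$.
\end{proof}

The fractional kernel enters through the following two properties, proved in the Appendix.

\begin{lemma}\label{lem:ker}
Let $\sigma,\eps>0$.

\smallskip\noindent
{\rm(i)} There is $\varphi\in C_c^\infty(0,\sigma)$ such that $\gamma(u):=\int_0^\sigma G(u+r)\varphi(r)\,dr$ satisfies $\|\gamma-e_0\|_\kappa\le\eps$ for all small $\kappa$.

\smallskip\noindent
{\rm(ii)} There are $\ell>0$ and $\varphi\in C_c^\infty(0,\ell)$ such that $\gamma:=G*\varphi$ satisfies, for all small $\kappa$,
\[
\|\gamma-(e_0-e_\sigma)\|_\kappa+\|\gamma\mathbf 1_{[\ell,\infty)}\|_\kappa\le\eps.
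\]
\end{lemma}

Property (ii) says that a deterministic shift of $W$ can imitate the difference between a displacement now and the same displacement later. We use it to postpone a displacement.

\begin{lemma}[Postponement]\label{lem:post}
For $\sigma,\eps>0$ there is a constant $C_{\sigma,\eps}$ such that, for all small $\kappa$ and all $t\ge0$, $\xi\in\LL$, $\delta\in\R^d$,
\[
|V(t,\xi+\delta e_t)-V(t,\xi+\delta e_{t+\sigma})|\le w(t)\,|\delta|\,\big(\eps L(1+N)+C_{\sigma,\eps}(1+M)\big).
\]
\end{lemma}

\begin{proof}
Take $\ell,\varphi,\gamma$ from Lemma \ref{lem:ker}(ii), and let $\kappa$ also satisfy $(1+\kappa\ell)^m\le2$. Put $\zeta:=\xi+\delta e_{t+\sigma}$, $h:=\delta\gamma(\cdot-t)$ and $t':=t+\ell$. By Lemma \ref{lem:L1},
\begin{equation}\label{eq:p1}
|V(t,\xi+\delta e_t)-V(t,\zeta+h)|\le L(1+N)\,w(t)\,|\delta|\,\|\gamma-(e_0-e_\sigma)\|_\kappa.
\end{equation}
It remains to compare $\zeta+h$ with $\zeta$. For the data $(t,\zeta,0)$ and a control $\alpha$, consider the functional of $W$
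\[
F^\alpha:=\int_t^{t'}f(s,X_s,\alpha_s)\,ds+V\big(t',\U^{t,\zeta}_{t'}+I_{t'}e_{t'}\big)-V\big(t',\U^{t,\zeta}_{t'}\big).
\]
Since $|I_{t'}|\le L$, we have $|F^\alpha|\le2w(t)(L\ell+M)$. By \eqref{eq:dpp},
\[
V(t,\zeta)=\inf_\alpha\E F^\alpha(W)+\E V\big(t',\U_{t'}^{t,\zeta}\big).
\]

Let $g$ be the Cameron--Martin path with derivative $\delta\varphi(\cdot-t)$. Replacing $W$ by $W+g$ has the same effect on \eqref{eq:flow} and on $\U^{t,\zeta}_{t'}$ as replacing $\zeta$ by $\zeta+h$ and $\alpha$ by $\alpha(W+g)$. The map $\alpha\mapsto\alpha(W+g)$ is a bijection of $\A_t$. Therefore
\[
V(t,\zeta+h)=\inf_\alpha\E F^\alpha(W+g)+\E V\big(t',\U_{t'}^{t,\zeta}+h\big).
\]
By Pinsker's inequality, $|\E F^\alpha(W+g)-\E F^\alpha(W)|\le\|F^\alpha\|_\infty|\delta|\,\|\varphi\|_{L^2}$. By Lemma \ref{lem:L1} at time $t'$, the last terms of the two displays differ by at most $L(1+N)w(t)|\delta|\,\|\gamma\mathbf 1_{[\ell,\infty)}\|_\kappa$. Adding these two bounds to \eqref{eq:p1} proves the lemma.
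\end{proof}

A postponed displacement acts at a random location. With positive probability, the flow contracts it there.

\begin{lemma}[Contraction]\label{lem:con}
There are $\sigma,\theta,c\in(0,1]$ and $C>0$ such that, for all $t\ge0$, $\xi\in\LL$ and $|\delta|\le\theta$,
\[
V(t,\xi+\delta e_{t+\sigma})-V(t,\xi)\le w(t+2)\,|\delta|\,\big((1-c)N+C\big).
\]
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1]$ with $\varpi(2r_0)\le1/8$, and set $\sigma:=r_0/L$ and $s:=t+\sigma$. Let $\delta\neq0$ and $n:=\delta/|\delta|$. For a curve $\zeta$, define
\[
q(\zeta):=\frac1\theta\int_s^{s+\theta}n\cdot\nabla b\big(u,\zeta(u)\big)\,n\,du.
\]

\noindent\underline{Step 1:} We show that, for $\theta$ small enough, $q(\zeta)\le1/2$ implies
\begin{equation}\label{eq:c1}
V(s,\zeta+\delta e_s)-V(s,\zeta)\le w(t+2)\,|\delta|\,\big((1-\theta/4)N+C\big).
\end{equation}
Let $X$ and $X+D$ start at time $s$ from $\zeta$ and $\zeta+\delta e_s$, with the same control. Then $D_s=\delta$ and
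\[
\dot D_u=-D_u+\Gamma_uD_u,\qquad\text{where}\quad\Gamma_u:=\int_0^1\nabla b(u,X_u+rD_u)\,dr.
\]
Hence $|D_u|\le e^{L\theta}|\delta|$ on $[s,s+\theta]$, and $D_{s+\theta}=\delta+\int_s^{s+\theta}(\Gamma_u\delta-\delta)\,du+O(\theta^2|\delta|)$. Since $|n+z|\le1+n\cdot z+|z|^2/2$ for all $z$, we get
\[
|D_{s+\theta}|\le|\delta|\Big(1-\theta+\int_s^{s+\theta}n\cdot\Gamma_un\,du+C\theta^2\Big).
\]
Moreover,
\[
|\Gamma_u-\nabla b(u,\zeta(u))|\le\varpi\Big(\Big|\int_s^uG(u-r)\,dW_r\Big|+L\theta+e^{L\theta}\theta\Big).
\]
The expectation of the right side tends to $0$ with $\theta$, uniformly in $u\in[s,s+\theta]$. So for small $\theta$ we have $\E|D_{s+\theta}|\le(1-\theta/4)|\delta|$, whatever the control. The running costs differ by at most $Cw(t+2)|\delta|$, and \eqref{eq:c1} follows from \eqref{eq:dpp}.

\smallskip\noindent\underline{Step 2:} We find $p_0>0$ such that, for $\theta$ small enough, $\PP(q(\X_s)\le1/2)\ge p_0$ for the data $(t,\xi,0)$ and every control. Since $|b|\le L$,
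\[
\int_0^{16L}q(\xi+rn)\,dr=\frac1\theta\int_s^{s+\theta}n\cdot\big(b(u,\xi(u)+16Ln)-b(u,\xi(u))\big)\,du\le2L.
\]
So there is a deterministic vector $z$ with $|z|\le16L$ and $q(\xi+z)\le1/8$. The vector $\Xi:=\int_t^sG(s-r)\,dW_r$ is Gaussian and nondegenerate, with a law depending only on $\sigma$. Thus
\[
2p_0:=\inf_{|z'|\le16L}\PP(|\Xi-z'|\le r_0)>0.
\]
For $u\in[s,s+\theta]$, write $\X_s(u)=\xi(u)+\Xi+I_se_s(u)+E_u$, where
\[
E_u:=\int_t^s\big(G(u-r)-G(s-r)\big)\,dW_r.
\]
We have $|I_s|\le L\sigma=r_0$. On the event $\{|\Xi-z|\le r_0\}$, it follows that
\[
q(\X_s)\le\frac18+\varpi(2r_0)+\frac1\theta\int_s^{s+\theta}\varpi(|E_u|)\,du.
\]
Translations are continuous in $L^2$, so the expectation of the last term tends to $0$ with $\theta$. For small $\theta$, this term exceeds $1/4$ with probability at most $p_0$. This proves the claim.

\smallskip\noindent\underline{Step 3:} The curves $\xi+\delta e_s$ and $\xi$ agree before time $s$. By \eqref{eq:dpp},
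\[
V(t,\xi+\delta e_s)-V(t,\xi)\le\sup_\alpha\E\big[V(s,\X_s+\delta e_s)-V(s,\X_s)\big].
\]
Use \eqref{eq:c1} on the event $\{q(\X_s)\le1/2\}$, and the bound $w(s)N|\delta|$ on its complement. The lemma follows with $c:=p_0\theta/4$.
\end{proof}

The last lemma controls oscillations. It allows two unrelated controls, which will also give uniqueness. For a cocycle $\phi$ at time $t$, set
\[
M_\phi:=\sup_{\xi,\ |y|\le8L}\phi(\xi,y).
\]
This is also the supremum of $|\phi|$ over the same set, because $\phi(\xi,y)=-\phi(\xi+ye_t,-y)$.

\begin{lemma}[Oscillation]\label{lem:osc}
For $\eps>0$ there is $p\in(0,1)$ such that the following holds for all small $\kappa$. Let $\tau\ge0$ and $t=\tau+3$, and let $\phi$ be a cocycle at time $t$ such that, for all $\xi,h,y$,
\[
|\phi(\xi,y)|\le N_\phi|y|,\qquad|\phi(\xi+h,y)-\phi(\xi,y)|\le N_\phi\|h(t+\cdot)\|_\kappa.
\]
Let $I$ and $I'$ have data $(\tau,\xi,y)$ and $(\tau,\xi,0)$, with $|y|\le8L$ and arbitrary controls. Then
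\[
\Delta:=\phi\big(\U_t^{\tau,\xi},I_t\big)-\phi\big(\U_t^{\tau,\xi},I'_t\big)\qquad\text{satisfies}\qquad\E\Delta\le(1-p)M_\phi+p\,\eps N_\phi.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:I}, $|I_r-I'_r|\le8Le^{-2}+2L\le4L$ for $r\ge\tau+2$. The cocycle identity gives $\Delta=\phi(\U_t^{\tau,\xi}+I'_te_t,I_t-I'_t)\le M_\phi$. We may therefore assume that $\eps N_\phi\le M_\phi$.

Set $\sigma:=1\wedge\frac\eps{8L}$ and $s:=t-\sigma$. Take $\varphi,\gamma$ from Lemma \ref{lem:ker}(i), with accuracy $\frac\eps{8L}$. We condition on $\F_s$ and regard all quantities as functionals of the increments of $W$ on $[s,t]$. Put
\[
z:=e^{-\sigma}(I_s-I'_s),\qquad\zeta:=\U^{\tau,\xi}_t+e^{-\sigma}I'_se_t.
\]
Then $z$ is a fixed vector with $|z|\le4L$. By \eqref{eq:I} and the cocycle identity, $\Delta=\phi(\zeta,z+j)-\phi(\zeta,j')$ with $|j|,|j'|\le L\sigma$. Hence, whatever the controls do on $[s,t]$,
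\begin{equation}\label{eq:o1}
|\Delta-\phi(\zeta,z)|\le\tfrac14\eps N_\phi\quad\text{almost surely}.
\end{equation}

Let $g$ be the Cameron--Martin path on $[s,t]$ with derivative $z\varphi(t-\cdot)$. Replacing $W$ by $W+g$ changes $\zeta$ into $\zeta+z\gamma(\cdot-t)$, and it preserves null sets. So \eqref{eq:o1} and the choice of $\gamma$ give
\[
|\Delta(W+g)-\phi(\zeta+ze_t,z)|\le\tfrac14\eps N_\phi+\tfrac12\eps N_\phi.
\]
We add this to \eqref{eq:o1} and use the cocycle identity. Since $|2z|\le8L$,
\[
\Delta(W)+\Delta(W+g)\le\phi(\zeta,2z)+\eps N_\phi\le M_\phi+\eps N_\phi.
\]

Thus $\Theta:=M_\phi-\Delta$ is nonnegative and satisfies $\Theta(W)+\Theta(W+g)\ge M_\phi-\eps N_\phi$. Let $\mathcal E:=\exp(-\int\dot g\cdot dW-\frac12\|\dot g\|_{L^2}^2)$. By the Cameron--Martin formula,
\[
2\,\E_s\Theta=\E_s\big[\Theta(W)+\mathcal E\,\Theta(W+g)\big]\ge\E_s[1\wedge\mathcal E]\,(M_\phi-\eps N_\phi).
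\]
As $\|\dot g\|_{L^2}\le4L\|\varphi\|_{L^2}$, the factor $\E_s[1\wedge\mathcal E]$ is bounded below by a constant $2p>0$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
\underline{Step 1:} Take $\sigma,\theta,c$ from Lemma \ref{lem:con}, and apply Lemma \ref{lem:post} with $\eps=c/(4L)$. The supremum defining $N$ is unchanged if we restrict it to $|y|\le\theta$ and drop the absolute value. Adding the two estimates therefore gives
\[
N\le(1+2\kappa)^m\big((1-c)N+C\big)+\tfrac c4(1+N)+C(1+M).
\]
For small $\kappa$ we have $(1+2\kappa)^m(1-c)\le1-c/2$. Since $N$ is finite, we obtain
\begin{equation}\label{eq:NM}
N\le C_1(1+M),
\end{equation}
with $C_1$ independent of $T$ and of the small parameter $\kappa$.

\smallskip\noindent\underline{Step 2:} Let $t=\tau+3$ and $\phi(\xi,y):=V(t,\xi+ye_t)-V(t,\xi)$. Then $M_\phi\le w(t)M$. By Lemma \ref{lem:L1}, we may take $N_\phi=2L(1+N)w(t)$. Apply \eqref{eq:dpp} and Lemma \ref{lem:osc}, with $\eps:=1/(16LC_1)$. The running costs on $[\tau,t]$ differ by at most $6Lw(t)$, so
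\[
M\le(1+3\kappa)^m\big(6L+(1-p)M+2p\eps L(1+N)\big).
\]
Now fix $\kappa$ so small that all the previous conditions hold, $(1+3\kappa)^m\le2$, and $(1+3\kappa)^m(1-p)\le1-p/2$. Then, by \eqref{eq:NM},
\[
M\le\frac{24L}p+8\eps L(1+N)\le C+\frac M2.
\]
Thus $M$ and $N$ are bounded independently of $T$. We conclude by Lemma \ref{lem:L1}, after undoing the normalization of $f$, since $V^T(\tau,\xi)$ depends only on the restriction of $\xi$ to $[\tau,T]$.
\end{proof}

\section{Well-posedness of the ergodic backward SDE}\label{sec:wp}

In this section Assumption \ref{ass:f} holds, and $m=0$.

\begin{lemma}\label{lem:forget}
Let $v,\tilde v$ be correctors on $[0,T]$ with constant $C_0$. Given $\eps>0$, take $p$ from Lemma \ref{lem:osc}. Then, for all $\tau\le T$, $\xi$ and $y$,
\[
|(v-\tilde v)(\tau,\xi,y)|\le2C_0\Big(1+\frac{|y|}{8L}\Big)\Big(\eps+8L(1-p)^{\lfloor(T-\tau)/3\rfloor}\Big).
\]
\end{lemma}

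\begin{proof}
The difference $\phi_t:=v(t,\cdot,\cdot)-\tilde v(t,\cdot,\cdot)$ is a $2C_0$-regular cocycle. Let $t=\tau+3\le T$. Write \eqref{eq:bell} for $v$ and $\tilde v$, at $y$ and at $0$, and subtract. The numbers $\Lambda_{\tau,t}(\xi)$ cancel, and we get
\[
\phi_\tau(\xi,y)\le\sup_{\alpha,\alpha'}\E\big[\phi_t(\U_t^{\tau,\xi},I_t)-\phi_t(\U_t^{\tau,\xi},I'_t)\big],
\]
where $I$ and $I'$ start from $y$ and $0$, with controls $\alpha$ and $\alpha'$. By Lemma \ref{lem:osc},
\[
M_{\phi_\tau}\le(1-p)M_{\phi_{\tau+3}}+2p\eps C_0.
\]
Iterating, and using $M_{\phi_t}\le16LC_0$ at the last step, gives the bound for $|y|\le8L$. The cocycle identity extends it to all $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\underline{Step 1:} By Theorem \ref{thm:lip} and \eqref{eq:dpp}, $v^T$ is a corrector on $[0,T]$, with a constant independent of $T$ and with
\begin{equation}\label{eq:LT}
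\Lambda^T_{\tau,t}(\xi)=V^T(\tau,\xi)-\E V^T\big(t,\U_t^{\tau,\xi}\big).
\end{equation}
Lemma \ref{lem:forget} shows that $v^T$ converges to a limit $v$, with the uniformity stated in (i). The process $I$ is bounded, so we can pass to the limit in \eqref{eq:bell}. Thus $\Lambda^T_{\tau,t}$ converges uniformly, and $v$ is a corrector on $\R_+$. For two correctors on $\R_+$, we let $T\to\infty$ and then $\eps\to0$ in Lemma \ref{lem:forget}. This gives uniqueness and proves (i).

\smallskip\noindent\underline{Step 2:} We use the following fact twice. Let $a(s,t)$, $s\le t$, be $\F_s$-measurable random variables such that
\begin{equation}\label{eq:add}
a(r,t)=a(r,s)+\E_r\,a(s,t)\quad\text{for }r\le s\le t,\qquad|a(s,t)|\le C(t-s).
\end{equation}
Then $(s,t]\times F\mapsto\E[\mathbf 1_Fa(s,t)]$, for $F\in\F_s$, is additive on predictable rectangles and dominated by $C\,dt\otimes d\PP$. By the Radon--Nikodym theorem, $a(s,t)=\E_s\int_s^t\lambda_u\,du$ for a unique predictable process $\lambda$ bounded by $C$. This process is nonnegative if $a$ is.

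Take $a(s,t):=\Lambda_{s,t}(\U_s)$. Additivity follows from \eqref{eq:LT} by letting $T\to\infty$. The bound follows from \eqref{eq:bell} with $y=0$, since then $|I_t|\le L(t-s)$. This proves (ii).

\smallskip\noindent\underline{Step 3:} Fix $x$ and $\alpha$. The bound on $Y$ follows from the regularity of $v$ and from \eqref{eq:I}. Set
\[
S_t:=Y_t-\Lambda_t+\int_0^tf(s,X_s,\alpha_s)\,ds.
\]
Conditionally on $\F_s$, the process $X$ solves \eqref{eq:flow} with data $(s,\U_s,X_s-U_s)$. So $\E_s[S_t-S_s]$ is the amount by which $\alpha$ exceeds the infimum in \eqref{eq:bell} on $[s,t]$. It is nonnegative. It is also at most $C(t-s)$, because the values of $I_t$ for two controls differ by at most $2L(t-s)$.

Hence $a(s,t):=\E_s[S_t-S_s]$ satisfies \eqref{eq:add}. We obtain a nondecreasing Lipschitz process $R$ such that $S-R$ is a square-integrable martingale. The martingale representation theorem gives a continuous version and the process $Z$. This is \eqref{eq:bsde}.

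Finally, $v(t,\cdot,\cdot)$ is a limit of the functions $v^T(t,\cdot,\cdot)$, uniformly for bounded $y$. The expectation in \eqref{eq:bell} is therefore continuous in $(\xi,y)\in\LL\times\R^d$, uniformly in $\alpha$. As in Lemma \ref{lem:dpp}, a countable partition lets us choose, on each interval $[j,j+1]$, a control which is $2^{-j-1}\eps$-optimal for the current data. The concatenation of these controls satisfies $\E_0R_\infty\le\eps$.
\end{proof}

\section{Further results in special cases}\label{sec:special}

\subsection{The cost of the past}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $I\equiv0$ when $y=0$, so $\E_0\Lambda_T=\E_0\int_0^T\sin U_t\,dt$. The projection of $\sin U_t$ on the first Wiener chaos is $c_0U_t$, where $c_0:=\exp(-\frac12\|G\|_{L^2}^2)$. Conditioning on $\F_0$ commutes with this projection. Therefore
\[
{\rm Var}(\E_0\Lambda_T)\ge c_0^2\,\E\Big(\int_0^T\U_0(u)\,du\Big)^2=c_0^2\int_0^\infty\Big(\int_r^{r+T}G(u)\,du\Big)^2dr.
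\]
For large $T$, the function $G\sim k'$ has constant sign on $[T,3T]$, and its modulus there is at least a constant times $T^{H-3/2}$. The range $r\in[T,2T]$ then contributes at least a constant times $T^{2H}$.

Suppose that a solution with deterministic $\Lambda$ existed. Then $\E_0\int_0^T\sin X_t\,dt$ would stay within a bounded $L^2$ distance of a deterministic function of $T$. Since $|X_t-U_t|=e^{-t}|x-U_0|$, this contradicts the lower bound just proved.
\end{proof}

\subsection{The uncontrolled equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $X'$ solve \eqref{eq:X} from an $\F_0$-measurable point $x'$ with $\E|x'|\le C(1+|x|)$, and set
\[
D(t):=\frac{d_{\rm BL}\big({\rm Law}(X_t),{\rm Law}(X'_t)\big)}{1+|x|}.
\]
The supremum defining $d_{\rm BL}$ can be taken over a countable family. So we can choose test functions $g_t$, Borel in $t$, which achieve at least half of it. Apply Theorem \ref{thm:lip} to $f(t,\cdot):=(1+t)^mg_t$. The initial curves of $X$ and $X'$ differ by $(x-x')e_0$. Taking expectations and letting $T\to\infty$, we get
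\[
\int_0^\infty(1+t)^mD(t)\,dt\le C.
\]
For $|t-s|\le1$ we have $\E|X_t-X_s|\le C(1+|x|)|t-s|^H$, and likewise for $X'$. So $D$ is bounded and H\"older continuous, and $D\ge D(t)/2$ on $[t,t+cD(t)^{1/H}]$ for some $c>0$. It follows that $(1+t)^mD(t)^{1+1/H}\le C$. Since $m$ is arbitrary, $D(t)\le C(1+t)^{-m}$ for every $m$.

Now let $x'$ be the value at time $0$ of the solution started from $x$ at time $-s$. By \eqref{eq:I}, $\E|x'|\le C(1+|x|)$ uniformly in $s$. The increments of $B$ are stationary, so $X'_t$ has the law of $X_{t+s}$. Thus ${\rm Law}(X_t)$ is a Cauchy family for the complete metric $d_{\rm BL}$, and it converges at the stated rate. The choice $x'=0$ shows that the limit does not depend on $x$.
\end{proof}

\appendix
\section{Appendix: approximation properties of the kernel}

Part (ii) of Lemma \ref{lem:ker} is in the spirit of Nyman's theorem on translates in $L^1(\R_+)$ \cite{Nym}. For the fractional kernel there is a direct proof.

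\begin{proof}[Proof of Lemma \ref{lem:ker}]
Let $n:=m+1$. The functions $\gamma$ constructed below are bounded, and are $O(u^{H-3/2-n})$ at infinity. Hence $\int_0^\infty(1+u)^m|\gamma(u)|\,du<\infty$. By dominated convergence as $\kappa\downarrow0$, it suffices to prove the estimates in the norm of $L^1(\R_+)$, with $\eps/2$ in place of $\eps$.

\smallskip\noindent
(i) If $H=1/2$, choose $\varphi$ with $\int e^{-r}\varphi(r)\,dr=1$. Otherwise, take $\varphi=(-1)^n(\psi^{(n)}-\psi^{(n+1)})$ with $\psi\in C_c^\infty(0,\sigma)$. By \eqref{eq:G} and integration by parts,
\[
\gamma(u)=\int_0^\sigma k^{(n+1)}(u+r)\,\psi(r)\,dr=c\int_0^\sigma(u+r)^{-\nu}\psi(r)\,dr,
\]
where $\nu:=n+\frac32-H>1$ and $c\ne0$. We claim that these functions are dense in $L^1(\R_+)$. Let $p\in L^\infty(\R_+)$ annihilate all of them, and let $\hat p$ be its Laplace transform. The function
\[
r\longmapsto\int_0^\infty(u+r)^{-\nu}p(u)\,du=\frac1{\Gamma(\nu)}\int_0^\infty e^{-zr}z^{\nu-1}\hat p(z)\,dz
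\]
is analytic on $(0,\infty)$ and vanishes on $(0,\sigma)$, so it vanishes identically. Injectivity of the Laplace transform gives $\hat p=0$, and then $p=0$. The claim follows from the Hahn--Banach theorem.

\smallskip\noindent
(ii) Take $\varphi=\chi^{(n)}+\chi^{(n+1)}$ with $\chi\in C_c^\infty(0,\infty)$. By \eqref{eq:G},
\[
G*\varphi=k*\chi^{(n+1)}=:\mathcal T\chi.
\]
For large $u$ this equals $\int k^{(n+1)}(u-r)\chi(r)\,dr$, which has the required decay. Write $k=k_0+k_1$, where $k_0$ is integrable and $k_1$ is smooth, vanishes near $0$, and equals $k$ on $[1,\infty)$. Then $k_1^{(n+1)}\in L^1(\R_+)$, and
\[
\mathcal T\chi=k_0*\chi^{(n+1)}+k_1^{(n+1)}*\chi.
\]
So $\mathcal T$ is continuous from $E$ to $L^1(\R_+)$, where $E$ is the closure of $C_c^\infty(0,\infty)$ in $W^{n+1,1}(\R_+)$.

Let $\tilde k(u):=u^{1/2-H}/\Gamma(\frac32-H)$, so that $(k*\tilde k)(u)=u$. For $\psi\in C_c^\infty(0,\infty)$, the function $\chi:=\tilde k*\psi''$ is smooth and vanishes near $0$. It and all its derivatives are $O(u^{-3/2-H})$ at infinity. Hence $\chi\in E$, and $\mathcal T\chi=\psi^{(n+1)}$.

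Suppose that $p\in L^\infty(\R_+)$ annihilates $\mathcal T(C_c^\infty(0,\infty))$. Then it annihilates $\psi^{(n+1)}$ for every such $\psi$. So $p$ is a bounded polynomial, that is, a constant. By the Hahn--Banach theorem, the closure of $\mathcal T(C_c^\infty(0,\infty))$ contains every integrable function with zero integral, and in particular $e_0-e_\sigma$. Choose $\gamma=\mathcal T\chi$ within $\eps/4$ of this function. Then choose $\ell$ beyond the support of $\chi$, with $\int_\ell^\infty|\gamma|\le\eps/4$.
\end{proof}

\end{document}
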